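\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\rb}{\partial^*}
\newcommand{\hm}{_{\rm hom}}
\newcommand{\mres}{\mathbin{\llcorner}}

\title[Homogenisation of cracks and creases]{Homogenisation of the Blake--Zisserman functional\\ and its failure in ergodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homogenised limit of second-order free-discontinuity energies of Blake--Zisserman type, which charge the Hessian of a function, its cracks and its creases. The result holds in every dimension, for periodic media and for random media generated locally by independent variables. The effective cost of a crease is given by a minimal cut problem with a defect hyperplane, and it can be discontinuous in the normal. We also show that two basic theorems of the first-order theory are false at second order. There is a stationary, isotropic and mixing medium in which the energies almost surely have no $\Gamma$-limit, and volume and surface terms can interact in the limit even when all coefficients are bounded above and below.
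\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns the limit, as $\e\to0$, of the second-order free-discontinuity functionals
\begin{equation}\label{Ee}
E_\e(\om)(u,A)=\int_A f\Big(\om,\frac x\e,\nabla^2u\Big)dx+\int_{J_u\cap A}\alpha\Big(\om,\frac x\e\Big)d\HH+\int_{(J_{\nabla u}\setminus J_u)\cap A}\beta\Big(\om,\frac x\e\Big)d\HH .
\end{equation}
Here $u$ is a scalar function on a bounded Lipschitz domain $A\subset\R^n$, the integrand $f$ has $p$-growth, and $f,\alpha,\beta$ are periodic or stationary. The jump set $J_u$ is the set of \emph{cracks} of $u$, and $J_{\nabla u}\setminus J_u$ is the set of \emph{creases}. For $f=|\nabla^2u|^2$ and constant $\alpha,\beta$ this is the weak plate model of Blake and Zisserman \cite{BZ}. It was introduced for image segmentation, and it also describes a plate that can break and fold. Carriero, Leaci and Tomarelli \cite{CLT} proved compactness and lower semicontinuity under the condition $\beta\le\alpha\le2\beta$, which is necessary for the latter and which we assume throughout.

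For \emph{first-order} free-discontinuity functionals the theory is well developed. Periodic homogenisation is due to Braides, Defranceschi and Vitali \cite{BDV}, and two general principles were established later. First, under non-degenerate superlinear growth conditions the volume and surface terms do not interact in the $\Gamma$-limit, whatever the sequence of coefficients \cite{GP,CDSZ1}. Interaction does occur when coerciveness degenerates, as in \cite{BLZ}. Second, stationarity and ergodicity suffice for almost sure homogenisation, as shown by Cagnetti, Dal Maso, Scardia and Zeppieri \cite{CDSZ2}. Homogenisation results are now also available in linearised elasticity \cite{FPS}, for cohesive energies \cite{DMT}, and for linear growth in $BD$ \cite{DMD}.

At second order there are results on variational approximation \cite{AFM,So}, on compactness and linearisation \cite{Fr2}, and on relaxation with linear growth \cite{BMMO}. To the best of our knowledge, the limit of \eqref{Ee} was not known even for periodic coefficients in the plane, nor was it known whether the two principles survive. We identify the limit and show that both principles fail.

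\subsection{Overview of the main results}
All the results reflect one difference between the two kinds of discontinuity. A crack can follow any cheap path through the medium. A crease is the coincidence set of two sheets, and can only bend if the sheets do.

\smallskip
\textbf{The homogenisation theorem.}
Theorem \ref{main} gives the almost sure $\Gamma$-limit of \eqref{Ee} for Lipschitz coefficients $\alpha,\beta$ that are periodic or, more generally, finite-range functions of independent variables. The volume and crack densities are given by the expected cell formulas. The crease density is obtained from a minimal cut problem in which area costs $\beta$ on one hyperplane and $\alpha$ elsewhere. If $\alpha$ is constant and $\beta$ is periodic, it equals the \emph{arithmetic mean} of $\beta$ in every irrational direction, and it can be smaller in rational directions.

The main step is the lower bound at a crease (Proposition \ref{fold}). We divide space into mesoscopic cells and sort them by the size of the discontinuity set. Cells where it is very small carry almost no interface, and cells where it is very large can be discarded at a cost absorbed by the energy. An alternative of this kind between small and large jump sets appears in the extension theorems of \cite{CS} and \cite[Section 4]{PSZ}. In the remaining cells the function is piecewise affine up to an error much smaller than $\e$, so its creases are flat on the scale of the medium. The local estimates are then added up by means of a null Lagrangian.

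\smallskip
\textbf{Failure under ergodicity.}
Theorem \ref{fail} exhibits a stationary, isotropic and mixing coefficient $\beta$ for which, almost surely, the minimum values of the Blake--Zisserman problem do not converge. The medium is a union of thin Poisson spherical shells with widely separated radii. Ergodicity does suffice when $\alpha=\beta$.

\smallskip
\textbf{Interaction of volume and surface terms.}
Theorem \ref{inter} gives coefficients with values in $[1,2]$ for which the limit cost of a flat crease depends on the folding angle and on the bending stiffness.

\subsection{Conclusions and outlook}
Homogenisation of creases needs more than the ergodic theorem. Our proof uses cell formulas on cubes of side $T$ that converge uniformly up to distance $T^N$ from the origin, and this is the only place where independence enters. We do not determine the weakest mixing rate that would suffice, and we do not treat discontinuous surface coefficients.

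\section{Setting of the problem and statement of the main results}

\subsection{Notation}
We fix $n\ge2$, $1<p<\infty$ and $1\le q\le p$, and set $\gamma:=2-1/p\in(1,2)$.
\begin{itemize}
\item $|B|$ is the Lebesgue measure of $B$, and $\rb D$ is the reduced boundary of $D$, taken inside the open set under consideration.
\item $Q:=(-\frac12,\frac12)^n$ and $Q_r(x):=x+rQ$. For $\nu\in\Sph$, $Q^\nu=Q^{-\nu}$ is a unit cube centred at $0$ with a face orthogonal to $\nu$, chosen as in \cite{CDSZ2}, and $Q^\nu_r(x):=x+rQ^\nu$. The centre is omitted when it is $0$. We set $\Pi^\nu:=\{y\cdot\nu>0\}$.
\item An \emph{oriented cube} is an open cube $R$ together with a unit normal $\nu_R$ to one of its faces. Its centre is $x_R$ and its side is $T_R$. We set $H_R:=x_R+\nu_R^\perp$ and $\Pi_R:=x_R+\Pi^{\nu_R}$.
\item $s_k\ll t_k$ means $s_k/t_k\to0$. The constant $C$ may change from line to line.
\end{itemize}
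We follow \cite{AFP} for $SBV$, $GSBV$ and Caccioppoli partitions. The space $GSBV^p$ consists of the a.e.\ finite $w\in GSBV$ with $\nabla w\in L^p$ and $\HH(J_w)<\infty$. For a bounded open set $U$ the energy space is
$$
X(U):=\{u\colon U\to\R\ :\ u\in GSBV(U),\ \nabla u\in GSBV^p(U;\R^n),\ \HH(J_u)<\infty\}.
$$
For $u\in X(U)$ we write $\Sigma_u:=J_{\nabla u}\setminus J_u$ and $K_u:=J_u\cup\Sigma_u$. The set $K_u$ is rectifiable, with normal $\nu_u$.

\subsection{Volume and surface integrands}
Fix $0<c_1\le c_2$. A volume integrand is a Borel function $f\colon\R^n\times\R^{n\times n}\to[0,\infty)$ such that
\begin{itemize}
\item[$(f1)$] $c_1|M|^p\le f(x,M)\le c_2(1+|M|^p)$;
\item[$(f2)$] $|f(x,M)-f(x,M')|\le c_2(1+|M|+|M'|)^{p-1}|M-M'|$.
\end{itemize}
A pair of Borel functions $(a,b)$ is \emph{admissible} if $c_1\le b\le a\le\min\{2b,c_2\}$. Given such a pair, a function $u\in X(U)$, a set $D$ of finite perimeter and a Borel set $Z$, we define the measures
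$$
\mu_u:=a\,\HH\mres J_u+b\,\HH\mres\Sigma_u,\qquad
\lambda^Z_D:=\big(b\,1_Z+a\,1_{\R^n\setminus Z}\big)\HH\mres\rb D .
$$
The condition $b\le a\le2b$ is used through the following inequality. If $Z$ contains $\HH$-almost all of $\rb D\cap\rb D'\cap\Sigma_u$, then
\begin{equation}\label{two}
\tfrac12\big(\lambda_D^Z+\lambda_{D'}^Z\big)\mres K_u\le\mu_u .
\end{equation}
Indeed, at a point of only one of the two boundaries the density on the left is at most $a/2\le b$. At a point of both it is at most $a$, and it equals $b$ if the point lies in $\Sigma_u$.

\subsection{Stochastic framework}
Let $(\tau_j)_{j\in\Z^n}$ be an ergodic group of measure-preserving maps of a complete probability space $(\Omega,\mathcal T,\PP)$.

\begin{defi}[Ergodic and local media]
An \emph{ergodic medium} is a jointly measurable triple $(f,\alpha,\beta)$ such that, for every $\om$,
\begin{itemize}
\item $f(\om,\cdot,\cdot)$ is a volume integrand;
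\item $(\alpha,\beta)(\om,\cdot)$ is admissible and $c_2$-Lipschitz;
\item replacing $\om$ by $\tau_j\om$ amounts to replacing $x$ by $x+j$.
\end{itemize}
The medium is \emph{local} if there are $r_0>0$ and independent random variables $(Y_j)_{j\in\Z^n}$ such that $(\alpha,\beta)(\cdot,x)$ is a function of $(Y_j)_{|j-x|\le r_0}$ for every $x$.
\end{defi}

Periodic media are local. So are mollified random checkerboards and media built from Poisson inclusions of bounded size. We usually omit $\om$ from the notation.

\subsection{Energy functionals and statement of the main results}
For a bounded Lipschitz domain $A$, the functional $E_\e(\cdot,A)$ is given by \eqref{Ee} on $X(A)$ and equals $+\infty$ otherwise. For a matrix $M$ and an oriented cube $R$ we define, using the pair $(\alpha,\beta)$,
\begin{align*}
m^f(M,R)&:=T_R^{-n}\inf\Big\{\int_Rf(x,M+\nabla^2w)\,dx:\ w\in C_c^\infty(R)\Big\},\\
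m^\alpha(R)&:=T_R^{1-n}\inf\big\{\lambda_D^{\emptyset}(R):\ D=\Pi_R\text{ near }\partial R\big\},\\
m^\beta(R)&:=T_R^{1-n}\inf\big\{\lambda_D^{H_R}(R):\ D=\Pi_R\text{ near }\partial R\big\}.
\end{align*}
The last two quantities are continuous in $(\alpha,\beta)$ for the uniform norm, hence measurable.

\begin{theo}[Homogenisation theorem]\label{main}
Let $(f,\alpha,\beta)$ be an ergodic medium. Assume that it is local, or that $\alpha=\beta$. Then almost surely the following holds for every bounded Lipschitz domain $A$.

\smallskip
I) {\rm(Compactness)} If $E_\e(u_\e,A)+\|u_\e\|_{L^1(A)}$ is bounded, then along a subsequence $u_\e\to u$ and $\nabla u_\e\to\nabla u$ in measure, for some $u\in X(A)$.

\smallskip
II) {\rm(Almost sure $\Gamma$-convergence)} $E_\e(\cdot,A)$ $\Gamma$-converges in $L^q(A)$ to the functional equal to
$$
E\hm(u,A):=\int_Af\hm(\nabla^2u)\,dx+\int_{J_u\cap A}\alpha\hm(\nu_u)\,d\HH+\int_{\Sigma_u\cap A}\beta\hm(\nu_u)\,d\HH
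$$
on $X(A)$ and to $+\infty$ otherwise, where
\begin{gather}
f\hm(M):=\lim_{T\to\infty}\EE\,m^f(M,Q_T),\qquad \alpha\hm(\nu):=\lim_{T\to\infty}\EE\,m^\alpha(Q^\nu_T),\notag\\
\beta\hm(\nu):=\lim_{T\to\infty}\Big(\inf_{x\in\R^n}\EE\,m^\beta(Q_T^\nu(x))\Big).\label{bhom}
\end{gather}
Moreover, for $g\in L^q(A)$ and $\Lambda>0$ the infima of $E_\e(\cdot,A)+\Lambda\|\cdot-g\|_q^q$ converge to the minimum of $E\hm(\cdot,A)+\Lambda\|\cdot-g\|_q^q$.

\smallskip
III) {\rm(Properties of the surface densities)} $\alpha\hm$ is the restriction of a norm, $\beta\hm$ is even and lower semicontinuous, and $\beta\hm\le\alpha\hm\le2\beta\hm$. If $\alpha=\beta$, then $\alpha\hm=\beta\hm$. If $\alpha$ is constant, then $\alpha\hm=\alpha$ and
\begin{equation}\label{explicit}
\beta\hm(\nu)=\int_Q\EE\beta(x)\,dx\qquad\text{whenever }\R\nu\cap\Z^n=\{0\},
\end{equation}
while for all other $\nu$ the value $\beta\hm(\nu)$ is the least mean of $\EE\beta$ over a hyperplane orthogonal to $\nu$.
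\end{theo}

\begin{theo}[Failure of homogenisation]\label{fail}
Let $f(M)=|M|^p$, $\alpha=2$, $A=\{|x|<2\}$ and $g(x)=(1-|x|^2)_+$. There are $\Lambda>0$ and a mixing, $1$-Lipschitz random field $\beta\colon\R^n\to[1,2]$, with law invariant under all rigid motions, such that
$$
I_\e:=\inf_u\big(E_\e(u,A)+\Lambda\|u-g\|^q_q\big)\qquad\text{satisfies}\qquad\liminf_{\e\to0}I_\e<\limsup_{\e\to0}I_\e
$$
almost surely. Moreover, almost surely $E_\e(\cdot,A)$ has no $\Gamma$-limit in $L^q(A)$.
\end{theo}

\begin{theo}[Interaction]\label{inter}
Let $h_k\to0^+$ and $\beta_k(x):=1+\min\{1,h_k^{-2}|x_n-h_k^\gamma\sin(x_1/h_k)|\}$. For $u\in X(Q)$ set
$$
F_k(u):=\int_Q|\nabla^2u|^pdx+2\HH(J_u)+\int_{\Sigma_u}\beta_k\,d\HH .
$$
If $F$ is the $\Gamma$-limit in $L^q(Q)$ of a subsequence of $(F_k)$, then
$$
F(t|x_n|)\le1+Ct^p\quad\text{for all }t>0,\qquad\lim_{t\to\infty}F(t|x_n|)=2 .
$$
\end{theo}

Such subsequences exist because $L^q(Q)$ is separable. Replacing $u$ by $tu$ is the same as multiplying the volume term by $t^p$. Thus the limit energy of the fixed piecewise affine function $|x_n|$ depends on the volume integrand.

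Theorem \ref{main} follows from Proposition \ref{comp}, Theorem \ref{formulas} and Theorem \ref{gamma}. The two counterexamples are proved in Section \ref{s:counter}.

\section{Preliminaries}

\noindent We first recall some facts from \cite[Chapter 4]{AFP}. For $w\in GSBV(U)$ and a Borel set $B\subset U$, the coarea formula reads
\begin{equation}\label{coarea}
\int_\R\HH\big(B\cap\rb\{w>t\}\setminus J_w\big)\,dt=\int_B|\nabla w|\,dx .
\end{equation}
Combining it with the relative isoperimetric inequality, we see that every $\chi\in SBV(Q_2;[0,1])$ with median $m$ satisfies
\begin{equation}\label{poinc}
\int_{Q_2}|\chi-m|\,dx\le C\int_{Q_2}|\nabla\chi|\,dx+C\,\HH(J_\chi)^{\frac n{n-1}} .
\end{equation}
Here one uses $\min\{1,(s+t)^{n/(n-1)}\}\le C(s+t^{n/(n-1)})$ on each level set.

\begin{theo}[{\cite[Theorems 4.17, 4.19 and 4.36]{AFP}}]\label{afp}
Let $U$ be a bounded Lipschitz domain.

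{\rm(a)} Let $w_k\in GSBV^p(U;\R^m)$ be bounded in measure, with $\|\nabla w_k\|_p+\HH(J_{w_k})\le C$. Then a subsequence converges in measure to some $w\in GSBV^p(U;\R^m)$, with $\nabla w_k\rightharpoonup\nabla w$ in $L^p$ and $\HH(J_w)\le\liminf_k\HH(J_{w_k})$.

{\rm(b)} In a Caccioppoli partition $(P_i)$ of $U$, $\HH$-a.e.\ point either has density one for some $P_i$ or lies in exactly two of the sets $\rb P_i$. A sequence of partitions with bounded total perimeter, ordered by decreasing volume, has a subsequence converging piece by piece in $L^1$ to a Caccioppoli partition.
\end{theo}

\begin{theo}\label{erg}
In an ergodic medium the limits $f\hm$ and $\alpha\hm$ exist, $f\hm$ is continuous, and $\alpha\hm$ is the restriction of a norm. Almost surely, for all $M$, $\nu$, $x$ and $r>0$,
$$
m^f\big(M,\e^{-1}Q_r(x)\big)\to f\hm(M),\qquad m^\alpha\big(\e^{-1}Q^\nu_r(x)\big)\to\alpha\hm(\nu)\qquad\text{as }\e\to0 .
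$$
\end{theo}

The assertion on $m^f$ is the subadditive ergodic theorem \cite{AK}, applied as in \cite{DMM}. The null set is independent of $M$ by $(f2)$, and of the cube by comparison with nested rational cubes. The assertion on $m^\alpha$ is \cite[Theorem 3.12]{CDSZ2}. By \cite[Theorem 3.13]{CDSZ2} the perimeter with density $\alpha\hm$ is lower semicontinuous, which gives convexity \cite[Section 5.2]{AFP}.

\begin{theo}[{\cite[Theorems 6.7 and 6.9]{BLM}}]\label{blm}
Let $W$ be a bounded function of finitely many independent variables, and let $W_j$ be its essential supremum with respect to the $j$-th one. If $W_j-W\le1$ for all $j$ and $\sum_j(W_j-W)^2\le v$, then $\PP(|W-\EE W|>t)\le2\exp(-t^2/(2v+t))$ for all $t>0$.
\end{theo}

\section{Rigidity results and compactness}

\noindent All the results of this section are deterministic.

\subsection{Piecewise affine approximation and compactness}
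The first lemma applies twice the level-set argument behind the piecewise Poincar\'e inequality, see \cite{Fr1}.

\begin{lemma}\label{pa}
Let $u\in X(U)$ and $s,\sigma>0$. There are a Caccioppoli partition $(P_i)$ of $U$ and affine functions $\ell_i$ such that $|\nabla u-\nabla\ell_i|\le s$ and $|u-\ell_i|\le\sigma$ a.e.\ in $P_i$, and
$$
\sum_i\HH(\rb P_i\setminus K_u)\le C(n)\Big(\frac1s\int_U|\nabla^2u|\,dx+\frac s\sigma|U|\Big).
$$
\end{lemma}

\begin{proof}
Cut $U$ along the level sets of each $\partial_lu$ at the levels $t_l+(s/\sqrt n)\Z$. By \eqref{coarea}, the shifts $t_l$ can be chosen so that the area of the cuts outside $K_u$ is at most $Cs^{-1}\int_U|\nabla^2u|$. This gives a Caccioppoli partition $(D_j)$ and vectors $\xi_j$ with $|\nabla u-\xi_j|\le s$ in $D_j$.

Next cut $D_j$ along the level sets of $u-\xi_j\cdot x$ at the levels $t_j'+\sigma\Z$. Apply \eqref{coarea} with $B$ the set of density points of $D_j$. For a suitable $t'_j$ the new area outside $K_u$ is at most $s|D_j|/\sigma$. Since almost every point of a cut is counted twice, the estimate follows.
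\end{proof}

\begin{propo}[Compactness]\label{comp}
Let $A$ be a bounded Lipschitz domain and let $u_k\in X(A)$ satisfy $\|u_k\|_1+\|\nabla^2u_k\|_p+\HH(K_{u_k})\le C$. Then along a subsequence $u_k\to u$ and $\nabla u_k\to\nabla u$ in measure, with $u\in X(A)$.
\end{propo}

For $p=2$ this goes back to \cite{CLT}. We include a proof for general $p$.

\begin{proof}
\textit{Step 1: Convergence.} Apply Lemma \ref{pa} to $u_k$ with $s=\sigma=1$. The perimeters ${\rm Per}(P_i)$ in $\R^n$ have bounded sum. By the isoperimetric inequality, the pieces of volume less than $\eta$ have total volume at most $C\eta^{1/n}$. On any other piece $|\ell_i|\le C/\eta$ on a set of volume $\eta/2$, which forces $|\nabla\ell_i|\le C/\eta^2$. So $\nabla u_k$ is bounded in measure, and by Theorem \ref{afp} we may assume that $\nabla u_k\to G\in GSBV^p(A;\R^n)$ in measure.

Let $v_k:=\arctan u_k$. Almost every hyperplane section of $P_i$ has area at most ${\rm Per}(P_i)$, and therefore
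$$
\int_{P_i}|\nabla v_k|\,dx\le C\int_{P_i}\frac{1+|\nabla\ell_i|}{1+\ell_i^2}\,dx\le C\big(|P_i|+{\rm Per}(P_i)\big).
$$
Thus $v_k$ is bounded in $BV(A)$. Along a subsequence $u_k\to u\in L^1(A)$ in measure, and $v:=\arctan u\in BV(A)$.

\textit{Step 2: The limit is in $X(A)$.} Let $\psi_L\in C^1_c(\R^n)$ equal $1$ on the ball of radius $L$. Theorem \ref{afp} applies to $v_k\psi_L(\nabla u_k)$. It shows that $w_L:=v\psi_L(G)\in SBV(A)$, that $\HH(J_{w_L})\le C$ uniformly in $L$, and that
$$
\nabla w_L=\frac{\psi_L(G)\,G}{1+u^2}+v\,\nabla(\psi_L(G)).
$$
By locality $\nabla v=G/(1+u^2)$ a.e. On almost every line parallel to an axis $G$ is locally bounded, so on compact intervals $v=w_L$ for large $L$. By slicing, $Dv$ has no Cantor part, and Fatou's lemma gives $\HH(J_v)<\infty$. Hence $u\in X(A)$ and $\nabla u=G$.
\end{proof}

\subsection{Blow-up}
We now describe a function of $X(A)$ near typical points.

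\begin{lemma}\label{rigid}
Let $U$ be a rectangular box and let $v_k\in X(U)$ satisfy $\HH(K_{v_k})\to0$ and $\nabla^2v_k\to M$ in $L^1$, with $M$ constant. Then $M$ is symmetric. If $M=0$, there are affine $\ell_k$ such that $v_k-\ell_k$ and its gradient tend to $0$ in measure.
\end{lemma}

\begin{proof}
Subtract from each component of $\nabla v_k-My$ its median and compose with $\arctan$. The total variation of the resulting function tends to zero. So there are $\xi_k\in\R^n$ with $z_k:=\nabla v_k-My-\xi_k\to0$ in measure. By \eqref{coarea} there are $t_k\to0$ such that $D_k:=\{|z_k|<t_k\}$ satisfies $|U\setminus D_k|+\HH(\rb D_k)\to0$.

Let $w_k:=(v_k-\xi_k\cdot y)1_{D_k}$, with median $m_k$. Then $\nabla w_k\to My$ in $L^1$ and $\HH(J_{w_k})\to0$. Hence $\arctan(w_k-m_k)$ is bounded in $BV$, and each cluster point $\zeta$ satisfies $D\zeta=(\cos^2\zeta)\,My\,dy$ and has median $0$. Thus $\zeta$ is Lipschitz and vanishes somewhere. Near such a point $My=\nabla\tan\zeta$, so $M$ is symmetric. If $M=0$, then $\zeta=0$, and we take $\ell_k:=m_k+\xi_k\cdot y$.
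\end{proof}

\begin{lemma}\label{good}
Let $z_k\in X(U)$ with $\nabla^2z_k\to0$ in $L^1$, and set $\rho_k:=(z_k^2+|\nabla z_k|^2)^{1/2}$. Suppose that $\rho_k\to0$ in measure on $U'\subset U$, and that $|\{\rho_k<c\}\setminus U'|\to0$ for some $c\in(0,1)$. Then there are $t_k\to0$ such that $D_k:=\{\rho_k<t_k\}$ converges to $U'$ in $L^1$ and $\HH(\rb D_k\setminus K_{z_k})\to0$.
\end{lemma}

\begin{proof}
We have $\min\{\rho_k,1\}\in SBV(U)$ and $|\nabla\rho_k|\le\rho_k+|\nabla^2z_k|$. For fixed $t<c/2$, formula \eqref{coarea} gives a level in $(t,2t)$ at which the area outside $K_{z_k}$ is at most $2|\{t<\rho_k<2t\}|+t^{-1}\|\nabla^2z_k\|_1$. This tends to zero, and a diagonal argument concludes the proof.
\end{proof}

\begin{lemma}\label{blow}
Let $u\in X(A)$. Then $\nabla^2u$ is symmetric a.e. For $\HH$-a.e.\ $x\in K_u$, with $\nu=\nu_u(x)$, there are affine functions $\ell^\pm$ such that $z_r^\pm(y):=r^{-\gamma}(u-\ell^\pm)(x+ry)$ satisfies, as $r\to0$,
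$$
z_r^\pm\to0,\ \ \nabla z_r^\pm\to0\ \text{ in measure on }Q^\nu\cap\Pi^{\pm\nu},\qquad\nabla^2z_r^\pm\to0\ \text{ in }L^p(Q^\nu).
$$
If $x\in J_u$, then $\ell^+(x)\ne\ell^-(x)$. If $x\in\Sigma_u$, then $\{\ell^+=\ell^-\}=x+\nu^\perp$.
\end{lemma}

\begin{proof}
Symmetry follows from Lemma \ref{rigid} applied to $r^{-2}u(x+ry)$, at Lebesgue points of $\nabla^2u$ where $K_u$ has zero $(n-1)$-dimensional density.

\textit{Step 1: Existence of $\ell^\pm$.} For $\HH$-a.e.\ $x\in K_u$, the measures $\HH\mres r^{-1}(K_u-x)$ converge weakly$^*$ to $\HH\mres\nu^\perp$ and
$$
r^{1-n}\int_{Q_r^\nu(x)}|\nabla^2u|^p\,dx\to0.
$$
By the choice of $\gamma$, the last quantity is the integral over $Q^\nu$ of the $p$-th power of the Hessian of $r^{-\gamma}u(x+ry)$. Apply Lemma \ref{rigid} in $Q^\nu\cap\{y\cdot\nu>1/8\}$. It gives affine $\ell_r$ such that $r^{-\gamma}(u-\ell_r)(x+ry)$ and its gradient tend to $0$ in measure there.

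The boxes corresponding to $r$ and to $r'\in[r/2,r]$ overlap in a fixed fraction of their volume. Hence $\ell_r-\ell_{r'}=o(r^\gamma)$ on $Q_r^\nu(x)$. Since $\gamma>1$, summation over dyadic scales shows that $\ell_r$ converges to an affine $\ell^+$, with $\ell_r-\ell^+=o(r^\gamma)$ on $Q^\nu_r(x)$. Replacing $1/8$ by a smaller positive number changes $\ell_r$ by $o(r^\gamma)$, so the convergence holds on the whole half cube. We obtain $\ell^-$ in the same way.

It follows that $\ell^\pm(x)$ and $\xi^\pm:=\nabla\ell^\pm$ are the traces of $u$ and $\nabla u$ at $x$. This proves the claim for $x\in J_u$.

\textit{Step 2: Creases.} For $x\in\Sigma_u$ we have $\ell^+(x)=\ell^-(x)$ and $\xi^+\ne\xi^-$, and we may assume that $J_u$ has zero density at $x$. Let $v_r(y):=(u(x+ry)-\ell^+(x))/r$ on $Q^\nu$. Along a sequence $r\to0$, Lemma \ref{good} applied to $v_r-\xi^\pm\cdot y$ gives sets $D_r^\pm$ converging to the two half cubes. By lower semicontinuity of the perimeter, $\liminf_r\HH(\rb D_r^\pm\cap K_{v_r})\ge1$. On the other hand, $\HH(K_{v_r})\to1$ and $\HH(J_{v_r})\to0$.

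So, up to a set of vanishing area, $K_{v_r}$ is contained in $(\rb D^+_r\cap\rb D_r^-)\setminus J_{v_r}$. On this set the approximate limit of $v_r$ is within $o(1)$ of both $\xi^+\cdot y$ and $\xi^-\cdot y$. In the limit $(\xi^+-\xi^-)\cdot y=0$ on $\nu^\perp$.
\end{proof}

\subsection{Flatness of creases}
The next result reduces the lower bound at a crease to a statement about sets, in which the smaller weight is available only near one hyperplane.

\begin{propo}\label{fold}
Let $R$ be an oriented unit cube centred at $0$, let $\nu:=\nu_R$, and let $(a_k,b_k)$ be admissible pairs. Let $\xi^+-\xi^-$ be a nonzero multiple of $\nu$, and let $v_k\in X(R)$ satisfy
$$
\nabla v_k\to\xi^\pm\ \text{ in measure on }R\cap\Pi^{\pm\nu},\qquad\HH(K_{v_k})+\Lambda_k\int_R|\nabla^2v_k|^pdy\le C,
$$
with $\Lambda_k\to\infty$. Let $h_k,\sigma_k\to0^+$ be such that
\begin{equation}\label{scales}
\Lambda_k^{-1/p}h_k^{\gamma-1}\ll\sigma_k .
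\end{equation}
Assume that $z\in\R^n$ and a neighbourhood $V\subset\Sph$ of $\nu$ have the following property along every subsequence.
\begin{itemize}
\item[$(H)$] Let $Q_{2h_k}(y_k)\subset R$, and let $D_k\to D$ in $L^1(Q_2)$ with bounded perimeters. Let the sets $Z_k$ be either all empty, or closed $\sigma_k$-neighbourhoods of hyperplanes with normals in $V$. Then every weak$^*$ cluster point in $Q_2$ of $\lambda_{D_k}^{Z_k}$, computed with the pairs $(a_k,b_k)(y_k+h_k\,\cdot)$, is at least $|z\cdot\nu_D|\,\HH\mres\rb D$.
\end{itemize}
Then $\liminf_k\mu_{v_k}(R)\ge z\cdot\nu$, where $\mu_{v_k}$ is computed with $(a_k,b_k)$.
\end{propo}

\begin{proof}
Choose disjoint balls $B^\pm$ centred at $\xi^\pm$, so small that $\xi-\xi'$ is parallel to a vector of $V$ whenever $\xi\in B^+$ and $\xi'\in B^-$. Take $\Theta\in C^1(\R^n;[0,1])$ with
$$
\Theta(\xi^+)=1,\qquad\Theta(\xi^-)=0,\qquad\{\Theta>\tfrac12\}\subset B^+,\qquad\{\Theta<\tfrac12\}\subset B^-.
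$$
Then $\chi_k:=\Theta(\nabla v_k)\in SBV(R)$ converges to $1_{\Pi^\nu}$ in $L^1$. Moreover $J_{\chi_k}\subset K_{v_k}$ and $\nabla\chi_k\to0$ in $L^1$.

Fix $\varphi\in C_c^1(Q_2)$ with $\varphi\ge0$ and $\sum_{j\in\Z^n}\varphi(\cdot-j)=1$. Write $h=h_k$, $\varphi_j:=\varphi(\cdot/h-j)$ and $U_j:=Q_{2h}(hj)$. For the cells $U_j\subset R$ define the flux and the normalised energy
$$
\Phi_j:=-\int\chi_k\,z\cdot\nabla\varphi_j\,dy,\qquad e_j:=h^{1-n}\Big(\HH(K_{v_k}\cap U_j)+\Lambda_k\int_{U_j}|\nabla^2v_k|^pdy\Big).
$$
The cells have bounded overlap, so $\sum_je_jh^{n-1}\le C$. We fix $\eta\in(0,1)$.

\smallskip
\textit{Step 1: Cells with small or large energy.} Subtracting a constant from $\chi_k$ does not change $\Phi_j$. If $e_j\le\eta$, the rescaled inequality \eqref{poinc} therefore gives
$$
\Phi_j\le C\int_{U_j}|\nabla\chi_k|\,dy+C\eta^{\frac1{n-1}}e_jh^{n-1}.
$$
If $e_j\ge1/\eta$, then $\Phi_j\le Ch^{n-1}\le C\eta\,e_jh^{n-1}$.

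\smallskip
\textit{Step 2: The remaining cells.} We claim that
\begin{equation}\label{claim}
\Phi_j\le\int\varphi_j\,d\mu_{v_k}+o(h^{n-1})\qquad\text{uniformly over the cells with }\eta<e_j<1/\eta .
\end{equation}
It suffices to prove this along a subsequence of any given sequence of such cells. Let $y_k$ be their centres and let $w_k(y):=v_k(y_k+hy)/h$ on $Q_2$. Then $\HH(K_{w_k})\le1/\eta$ and
$$
\int_{Q_2}|\nabla^2w_k|^pdy\le\frac{h^{p-1}}{\eta\Lambda_k}.
$$
By \eqref{scales} we can choose $s_k$ and $\sigma_k'$ with $\|\nabla^2w_k\|_1\ll s_k\ll\sigma_k'\ll\sigma_k$. Lemma \ref{pa} with these parameters gives partitions $(P_i^k)$ and affine functions $\ell_i^k$ such that
\begin{equation}\label{new}
\sum_i\HH(\rb P^k_i\setminus K_{w_k})\to0 .
\end{equation}
After reordering and extracting, $P_i^k\to P_i$ for a Caccioppoli partition $(P_i)$, and $\Theta(\nabla\ell_i^k)\to\theta_i$ for every $i$. We may also assume that the measures $\mu_{w_k}$, computed with the rescaled pairs, converge weakly$^*$ to some $\mu$. Then $\Theta(\nabla w_k)\to\chi:=\sum_i\theta_i1_{P_i}$ in $L^1$, and so
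$$
h^{1-n}\Phi_j\to\int\varphi\,d(z\cdot D\chi),\qquad h^{1-n}\int\varphi_j\,d\mu_{v_k}\to\int\varphi\,d\mu .
$$
The measure $D\chi$ is concentrated on the essentially disjoint interfaces $S_{il}:=\rb P_i\cap\rb P_l$, $i<l$. So \eqref{claim} follows once we show that
\begin{equation}\label{pair}
\mu\ge|\theta_i-\theta_l|\,|z\cdot\nu_{P_i}|\,\HH\mres S_{il}.
\end{equation}

\noindent\textbf{Case 1: $|\theta_i-\theta_l|\le\frac12$.} Apply \eqref{two} with $D=P_i^k$ and $D'=Z=\emptyset$. By \eqref{new} and $(H)$ we get $\mu\ge\frac12|z\cdot\nu_{P_i}|\,\HH\mres\rb P_i$, which implies \eqref{pair}.

\noindent\textbf{Case 2: $|\theta_i-\theta_l|>\frac12$.} Say $\theta_i>\frac12>\theta_l$. For large $k$ we have $\nabla\ell_i^k\in B^+$ and $\nabla\ell_l^k\in B^-$. Hence $H_k:=\{\ell_i^k=\ell_l^k\}$ is a hyperplane with normal in $V$, and $|\nabla\ell_i^k-\nabla\ell_l^k|$ is bounded away from zero.

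At $\HH$-a.e.\ point of $(\rb P_i^k\cap\rb P_l^k)\setminus J_{w_k}$, the approximate limit of $w_k$ is within $\sigma_k'$ of both $\ell_i^k$ and $\ell_l^k$. Such a point lies at distance at most $C\sigma'_k\le\sigma_k$ from $H_k$. Thus \eqref{two} applies to $P_i^k$, $P_l^k$ and the $\sigma_k$-neighbourhood of $H_k$. By \eqref{new} and $(H)$,
$$
\mu\ge\tfrac12|z\cdot\nu_{P_i}|\,\HH\mres\rb P_i+\tfrac12|z\cdot\nu_{P_l}|\,\HH\mres\rb P_l ,
$$
and \eqref{pair} follows again.

\smallskip
\textit{Step 3: Summation.} Let $\psi\in C_c^1(R;[0,1])$ and $\psi_h:=\sum_j\psi(hj)\varphi_j$. Then $\psi_h\to\psi$ weakly$^*$ in $W^{1,\infty}$, so
$$
\sum_j\psi(hj)\Phi_j=-\int\chi_k\,z\cdot\nabla\psi_h\,dy\to(z\cdot\nu)\int_{\nu^\perp}\psi\,d\HH .
$$
There are at most $Ch^{1-n}/\eta$ cells in Step 2. Adding up the estimates of Steps 1 and 2 gives
$$
(z\cdot\nu)\int_{\nu^\perp}\psi\,d\HH\le\liminf_k\mu_{v_k}(R)+C\eta^{\frac1{n-1}} .
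$$
We conclude by letting $\eta\to0$ and $\psi\nearrow1_R$.
\end{proof}

\section{Homogenisation result}

\noindent We first study the surface cell problems. We then verify $(H)$ for local media, and finally prove the $\Gamma$-convergence.

\begin{theo}[Homogenisation formulas]\label{formulas}
Let $(f,\alpha,\beta)$ be an ergodic medium.
\begin{itemize}
\item[(a)] $\varrho(S):=\sup_{T_R\ge S}|\EE\,m^\alpha(R)-\alpha\hm(\nu_R)|\to0$ as $S\to\infty$.
\item[(b)] The limit \eqref{bhom} exists, and $\liminf_k\EE\,m^\beta(R_k)\ge\beta\hm(\nu)$ whenever $T_{R_k}\to\infty$ and $\nu_{R_k}\to\nu$.
\item[(c)] If the medium is local, then almost surely, for every $N$ and for $m\in\{m^\alpha,m^\beta\}$,
$$
\sup\big\{|m(R)-\EE\,m(R)|:\ T_R\ge S,\ |x_R|\le T_R^N\big\}\to0\qquad\text{as }S\to\infty .
$$
\item[(d)] Part III of Theorem \ref{main} holds.
\end{itemize}
\end{theo}

\begin{proof}
\textit{Step 1: Proof of {\rm(a)}.} Let $R'\subset R$ with $T_{R'}\ge(1-\eta)T_R$ and $|\nu_R-\nu_{R'}|\le\eta$. Extending a competitor in $R'$ by $\Pi_R$ gives
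\begin{equation}\label{nest}
m^\alpha(R)\le m^\alpha(R')+C\eta .
\end{equation}
Let $R_0$ be an oriented unit cube centred at $0$. By \eqref{nest} and stationarity, the oscillation of $x\mapsto\EE\,m^\alpha(x+TR_0)$ tends to zero as $T\to\infty$. If $R_0'$ has the same normal, we tile the middle section of $TR_0$, up to a frame of width $CL$, by middle sections of translates of $LR_0'$. Joining competitors yields
$$
\limsup_{T\to\infty}\EE\,m^\alpha(TR_0)\le\liminf_{L\to\infty}\EE\,m^\alpha(LR_0').
$$
So the limit exists, depends only on the normal, and equals $\alpha\hm(\nu_{R_0})$. By \eqref{nest} and the compactness of $O(n)$, the convergence is uniform in $R_0$.

\smallskip
\textit{Step 2: Proof of {\rm(b)}.} We show that competitors can be confined to a thin slab, which makes $m^\beta$ almost superadditive. Let $R=R_k$, $T=T_R$ and $t(x):=(x-x_R)\cdot\nu_R$, and write $\lambda(D):=\lambda_D^{H_R}(R)$. Fix $S\ge1$ and $L\ge5S$, and let $T$ be large.

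Tile each of the sections $R\cap\{t=\pm S\}$, up to a frame of width $2S$, by the middle sections of disjoint cubes $R_i^\pm\subset\subset R$ with side $S$ and normal $\nu_R$. Let $G^\pm$ be an almost optimal set for $m^\alpha(R^\pm_i)$ in each $R_i^\pm$, and let $G^\pm=\{t>\pm S\}$ elsewhere. Up to an arbitrarily small error,
$$
\lambda(G^\pm)\le S^{n-1}\sum_im^\alpha(R_i^\pm)+CST^{n-2}.
$$
Let $D$ be a competitor for $m^\beta(R)$, and set $D_1:=D\cup G^+$ and $D_2:=D_1\cap G^-$. Submodularity of weighted perimeters, used twice, gives
$$
\lambda(D_2)+\lambda(D\cap G^+)+\lambda(D_1\cup G^-)\le\lambda(D)+\lambda(G^+)+\lambda(G^-).
$$
We have $D\cap G^+\subset\{t>S/2\}$ and $D_1\cup G^-\supset\{t>-S/2\}$, so the boundaries of these two sets miss $H_R$. Near $\partial R$ the two sets equal $\{t>S\}$ and $\{t>-S\}$. Their boundary values can be changed to $\Pi_R$ at cost $CST^{n-2}$. Hence each of them has energy at least $T^{n-1}m^\alpha(R)-CST^{n-2}$.

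The set $D_2$ coincides with $\Pi_R$ outside $\{|t|\le2S\}$. Let $O_k\to I$ be rotations with $O_k\nu=\nu_{R_k}$. Tile $R\cap H_R$, up to a frame of width $CL$, by the middle sections of disjoint translates $R_j'\subset R$ of $LO_kQ^\nu$. In each $R_j'$ the boundary values of $D_2$ can be changed to $\Pi_R$ at cost $CSL^{n-2}$. Altogether,
$$
L^{n-1}\sum_jm^\beta(R_j')\le T^{n-1}\Big(m^\beta(R)-2m^\alpha(R)+C\frac SL\Big)+S^{n-1}\sum_{i,\pm}m^\alpha(R_i^\pm).
$$
Let $b_L:=\inf_x\EE\,m^\beta(Q_L^\nu(x))$. Since the coefficients are Lipschitz, $\EE\,m^\beta(R_j')\ge b_L-CL|O_k-I|$. Taking expectations and letting $k\to\infty$ we find
$$
b_L\le\liminf_k\EE\,m^\beta(R_k)+4\varrho(S)+CS/L .
$$
With $S=\sqrt L$ this gives $\limsup_Lb_L\le\liminf_k\EE\,m^\beta(R_k)$. Choosing cubes $R_k$ that realise $\liminf_Lb_L$ shows that $b_L$ converges, and (b) follows.

\smallskip
\textit{Step 3: Proof of {\rm(c)}.} We use concentration, as is done for discrete minimal cuts in \cite{RT}. Let $T=T_R\ge1$ and $W:=T^{n-1}m(R)$. The variable $Y_j$ affects the coefficients only in the closed ball $B_j$ with centre $j$ and radius $r_0$. Let $D$ be optimal up to an error $\delta$.

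Keeping $D$ as a competitor gives $W_j-W\le C\HH(\rb D\cap B_j)+\delta$. Summing and letting $\delta\to0$, we get $\sum_j(W_j-W)\le CT^{n-1}$. Replacing $D$ by $\Pi_R$ inside $B_j$ gives $W_j-W\le C$. By Theorem \ref{blm}, applied to $W/C$,
$$
\PP\big(|m(R)-\EE\,m(R)|>\eta\big)\le2\exp(-c\eta^2T^{n-1})\qquad\text{for }0<\eta<1 .
$$
A similarity that moves the points of $R$ by at most $1/T$ changes $m(R)$ by $O(1/T)$. For integer $T$, the cubes with side in $[T,T+1]$ and $|x_R|\le(T+1)^N$ have a net of this precision whose cardinality is polynomial in $T$. The Borel--Cantelli lemma gives (c).

\smallskip
\textit{Step 4: Proof of {\rm(d)}.} Lower semicontinuity of $\beta\hm$ follows from (b) by a diagonal argument, and evenness by taking complements. The inequalities follow from (a) and $m^\beta\le m^\alpha\le2m^\beta$. If $\alpha=\beta$, then $m^\alpha=m^\beta$.

Let $\alpha$ be constant. Almost every segment crossing $R$ in direction $\nu_R$ meets the boundary of a competitor. It does so either on $H_R$, at cost $\beta$, or elsewhere, at cost $\alpha\ge\beta$. Therefore $m^\alpha(R)=\alpha$, and $m^\beta(R)$ is the mean of $\beta$ over $R\cap H_R$. Now $\EE\beta$ is a uniform limit of trigonometric polynomials. The mean of $e^{2\pi ij\cdot y}$ over the middle section of $Q_T^\nu(x)$ tends to zero uniformly in $x$, unless $j\in\R\nu$. This gives the stated values of $\beta\hm$.
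\end{proof}

\begin{lemma}\label{adjust}
Let $R$ be an oriented cube of side $T$, let $0<\eta<\frac12$ and $0\le\sigma\le\eta T/2$, and set $Z:=\{{\rm dist}(\cdot,H_R)\le\sigma\}$. For every set $D$ of finite perimeter in $R$,
$$
m^\beta(R)\le(1+C\sigma)\,T^{1-n}\lambda_D^Z(R)+C\eta+\frac{C\,|(D\triangle\Pi_R)\cap R|}{\eta T^n}.
$$
The same holds for $m^\alpha(R)$, with $Z=\emptyset$ and $\sigma=0$.
\end{lemma}

\begin{proof}
Use coordinates $(x',t)$ in which $\Pi_R=\{t>0\}$. In the concentric cube of side $(1-\eta)T$ we collapse the slab, setting $D':=\{(x',t):(x',t+\sigma\,{\rm sgn}\,t)\in D\}$. Off $H_R$, the boundary of $D'$ consists of translates of parts of $\rb D\setminus Z$. By slicing, $\rb D'\cap H_R$ is essentially contained in the orthogonal projection of $\rb D\cap Z$. Since the coefficients are Lipschitz and bounded below, $\lambda_{D'}^{H_R}$ has mass at most $(1+C\sigma)\lambda_D^Z(R)$. Also $|D'\triangle\Pi_R|\le|D\triangle\Pi_R|$.

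By Fubini's theorem there is a concentric cube, with side between $(1-2\eta)T$ and $(1-\eta)T$, on whose boundary $D'$ and $\Pi_R$ differ in area at most $C|(D\triangle\Pi_R)\cap R|/(\eta T)$. We use $D'$ inside this cube and $\Pi_R$ outside. For $m^\alpha$ we take $D'=D$.
\end{proof}

From now on we fix $\om$ for which Theorem \ref{erg} holds and, in the local case, Theorem \ref{formulas}(c) holds.

\begin{lemma}\label{verify}
Let the medium be local, $\nu\in\Sph$ and $0<b<\beta\hm(\nu)$. There are $z\in\R^n$ with $z\cdot\nu=b$ and a neighbourhood $V$ of $\nu$ with the following property. The conclusion of $(H)$ holds whenever the rescaled pairs are $(\alpha,\beta)(x_k+T_k\,\cdot)$, with $T_k\to\infty$, $|x_k|\le T_k^N$ for some $N$, and $\sigma_kT_k\to0$.
\end{lemma}

\begin{proof}
Since $\alpha\hm$ is a norm, there is $z_0$ with $z_0\cdot\nu=\alpha\hm(\nu)$ and $|z_0\cdot e|\le\alpha\hm(e)$ for all $e\in\Sph$. Set $z:=bz_0/\alpha\hm(\nu)$, so that $|z\cdot e|\le\alpha\hm(e)$ as well. As $\beta\hm$ is even and lower semicontinuous, there is a closed neighbourhood $V$ of $\nu$ with $|z\cdot e|\le\beta\hm(e)$ for $e\in\pm V$.

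Let $\lambda_{D_k}^{Z_k}\to\lambda$ weakly$^*$. We may assume that the middle hyperplanes $H_k$ of $Z_k$ converge to a hyperplane $H$. If they leave every compact set, or if $Z_k=\emptyset$, we set $H:=\emptyset$.

For $\HH$-a.e.\ $y\in\rb D\cap H$, the inner normal $e$ of $D$ at $y$ is normal to $H$, so $e\in\pm V$. For small $r$ choose oriented cubes $R_k\to Q^e_r(y)$ with $H_{R_k}=H_k$. Apply Lemma \ref{adjust} in $x_k+T_kR_k$, with $\sigma=\sigma_kT_k$. By Theorem \ref{formulas}(b) and (c),
$$
\beta\hm(e)\le r^{1-n}\lambda\big(\overline{Q^e_r(y)}\big)+C\eta+\frac{C\,|(D\triangle(y+\Pi^e))\cap Q_r^e(y)|}{\eta r^n}.
$$
Let $r\to0$ and then $\eta\to0$. The density of $\lambda$ with respect to $\HH\mres\rb D$ at $y$ is then at least $\beta\hm(e)\ge|z\cdot e|$.

If $y\in\rb D\setminus H$, small cubes around $y$ miss $Z_k$ for large $k$. The same argument with $m^\alpha$ and Theorem \ref{formulas}(a) and (c) bounds the density from below by $\alpha\hm(e)\ge|z\cdot e|$.
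\end{proof}

\begin{theo}[$\Gamma$-convergence]\label{gamma}
Under the assumptions of Theorem \ref{main}, the following holds.
\begin{itemize}
\item[(a)] If $\e_k\to0$, and $u_k$ is bounded in $L^1(A)$ and converges to $u$ in measure, then $E\hm(u,A)\le\liminf_kE_{\e_k}(u_k,A)$.
\item[(b)] For every $u\in X(A)\cap L^q(A)$ there are $u_\e\to u$ in $L^q(A)$ with $\limsup_\e E_\e(u_\e,A)\le E\hm(u,A)$.
\end{itemize}
\end{theo}

Together with Proposition \ref{comp} and Fatou's lemma, this also gives the convergence of the infima in Theorem \ref{main}.

\begin{proof}
We prove (a) by the blow-up method of \cite{FM}. We may assume that the energies converge to a finite limit and that, as measures on $A$, they converge weakly$^*$ to some $\mu$. By Proposition \ref{comp}, $u\in X(A)$ and $\nabla u_k\to\nabla u$ in measure. It suffices to bound from below the densities of $\mu$ with respect to the Lebesgue measure and to $\HH\mres K_u$.

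At a typical point $x$ we choose $r_k\to0$ such that $\mu$ does not charge the boundaries of the cubes of side $r_k$ used below. We then pass to a subsequence of $(u_k)$ so sparse that:
\begin{itemize}
\item the normalised energies in these cubes converge to the density of $\mu$ at $x$;
\item the rescalings of $u_k$ and $\nabla u_k$ have the same limits in measure as those of $u$ and $\nabla u$;
\item the limits in Theorem \ref{erg} hold along $(r,\e)=(r_k,\e_k)$, and $\e_k\le r_k^2$.
\end{itemize}

\smallskip
\textit{Step 1: Lower bound for the volume term.} We adapt the equi-integrable replacement of \cite{FMP,La}. Let $\nabla u$ be approximately differentiable at $x$, with $M:=\nabla^2u(x)$ symmetric. The maps
$$
G_k(y):=\frac{\nabla u_k(x+r_ky)-\nabla u(x)}{r_k}-My
$$
tend to $0$ in measure on $Q$. Their gradients are symmetric and bounded in $L^p$, and $\HH(J_{G_k})\le Cr_k$.

Let $\Psi\in C_c^1(\R^n;\R^n)$ be the identity near $0$. Set $g_k:=\zeta_k\Psi(G_k)$, where the cut-off functions $\zeta_k\in C^\infty_c(Q)$ equal $1$ on sets that exhaust $Q$ slowly enough. Then $g_k\to0$ in $L^p$ and $|D^sg_k|(Q)\to0$. Moreover, $\nabla g_k$ is bounded in $L^p$ and equals $\nabla G_k$ outside sets of vanishing measure. Mollification gives $\tilde g_k\in C_c^\infty(Q;\R^n)$ with $\|\tilde g_k\|_1+\|\nabla\tilde g_k-\nabla g_k\|_1\to0$. In particular, the skew part of $\nabla\tilde g_k$ tends to $0$ in $L^1$.

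Along a subsequence there are $t_k\to\infty$ such that $W_k:=\nabla g_k1_{\{|\nabla g_k|\le t_k\}}$ has equi-integrable $p$-th power. Note that $W_k-\nabla\tilde g_k\to0$ in $L^1$. Let $\Delta^{-1}$ be the inverse Laplacian on the torus $Q$, set to zero on constants, and let $w_k:=\Delta^{-1}{\rm tr}\,W_k$. Then $w_k\rightharpoonup0$ in $W^{2,p}$. The operator $\nabla^2\Delta^{-1}$ is bounded on $L^p$ and on $L^{2p}$, so $|\nabla^2w_k|^p$ is equi-integrable. It is also of weak type $(1,1)$, and
$$
\partial_j\tilde g_{k,i}=\partial_j\partial_i\Delta^{-1}{\rm div}\,\tilde g_k+\sum_l\partial_j\partial_l\Delta^{-1}(\partial_l\tilde g_{k,i}-\partial_i\tilde g_{k,l}).
$$
Hence $\nabla^2w_k-\nabla G_k\to0$ in measure.

Since $w_k\to0$ in $W^{1,p}$, a second slow cut-off makes $w_k\in W_0^{2,p}(Q)$ and changes $\nabla^2w_k$ by $o(1)$ in $L^p$. By $(f1)$, $(f2)$ and equi-integrability,
$$
m^f\big(M,\e_k^{-1}Q_{r_k}(x)\big)\le\int_Qf\Big(\frac{x+r_ky}{\e_k},M+\nabla^2w_k\Big)dy\le r_k^{-n}E_{\e_k}(u_k,Q_{r_k}(x))+o(1).
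$$
The density of $\mu$ at $x$ is therefore at least $f\hm(M)$.

\smallskip
\textit{Step 2: Lower bound at cracks.} Let $x\in J_u$ be as in Lemma \ref{blow}, and let $v_k(y):=u_k(x+r_ky)$ on $Q^\nu$. Then $v_k\to\ell^\pm(x)$ on the two half cubes and $\nabla v_k\to0$, both in measure, and $\|\nabla^2v_k\|_p^p\le Cr_k^{2p-1}$. Lemma \ref{good} applied to $v_k-\ell^\pm(x)$ gives sets $D_k^\pm$ converging to the half cubes, with $\HH(\rb D_k^\pm\setminus K_{v_k})\to0$.

For large $k$ their common boundary lies in $J_{v_k}$, so \eqref{two} holds with $Z=\emptyset$. Apply Lemma \ref{adjust}, after rescaling, to $D_k^+$ and to the complement of $D_k^-$. The density of $\mu$ at $x$ is then at least
$$
\lim_km^\alpha\big(\e_k^{-1}Q^\nu_{r_k}(x)\big)=\alpha\hm(\nu).
$$

\smallskip
\textit{Step 3: Lower bound at creases.} Let $x\in\Sigma_u$ be as in Lemma \ref{blow}. Set $\xi^\pm:=\nabla\ell^\pm$ and $v_k(y):=(u_k(x+r_ky)-\ell^+(x))/r_k$. Then $\HH(K_{v_k})+\Lambda_k\|\nabla^2v_k\|_p^p\le C$ with $\Lambda_k:=r_k^{1-p}$. If $\alpha=\beta$, we repeat Step 2 with the functions $v_k-\xi^\pm\cdot y$ and with $Z=\R^n$.

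If the medium is local, fix $\kappa\in(1/\gamma,1)$ and set
$$
\delta_k:=\e_k/r_k\le\sqrt{\e_k},\qquad h_k:=\delta_k^\kappa,\qquad T_k:=h_k/\delta_k\ge\e_k^{-(1-\kappa)/2}.
$$
Since $h_k^\gamma\ll\delta_k$, we can choose $\sigma_k$ with $h_k^{\gamma-1}\ll\sigma_k\ll1/T_k$. Consider Proposition \ref{fold} with $(a_k,b_k)(y):=(\alpha,\beta)((x+r_ky)/\e_k)$. The rescaled pairs in $(H)$ are $(\alpha,\beta)(x_k+T_k\,\cdot)$, where $|x_k|\le C/\e_k\le T_k^N$ for a fixed $N$. By Lemma \ref{verify}, the density of $\mu$ at $x$ is at least $b$ for every $b<\beta\hm(\nu)$. This proves (a).

\smallskip
\textit{Step 4: Reduction of {\rm(b)} to a local construction.} We use a covering argument as in \cite{BFLM}. Let $\pi:=(1+|\nabla^2u|^p)\,dx+\HH\mres K_u$ and $\eta\in(0,\frac18)$. We claim that $\pi$-a.e.\ $x$ is the centre of arbitrarily small cubes $R$ with $\pi(\partial R)=0$ and the following property. There are $u_\e\in X(R)$, equal to $u$ near $\partial R$, such that
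\begin{equation}\label{local}
\limsup_{\e\to0}E_\e(u_\e,R)\le E\hm(u,R)+C\eta\,\pi(R),\qquad\limsup_{\e\to0}\int_R|u_\e-u|^qdx\le\eta\,\pi(R),
\end{equation}
with $C$ independent of $x$.

Granting this, Morse's covering theorem gives finitely many disjoint such cubes that cover $A$ up to $\pi$-measure $\eta$. Outside them we set $u_\e:=u$, at a cost of at most $C\eta$. Then
$$
\limsup_{\e\to0}E_\e(u_\e,A)\le E\hm(u,A)+C\eta(1+\pi(A)),\qquad\limsup_{\e\to0}\|u_\e-u\|_q^q\le\eta\,\pi(A),
$$
and a diagonal argument gives (b).

To prove the claim, first let $x$ be an $L^p$-Lebesgue point of $\nabla^2u$, with value $M$, such that $\HH(K_u\cap Q_r(x))=o(r^n)$. By Theorem \ref{erg} there are $w_\e\in C^\infty_c(Q_r(x))$ with
$$
\int_{Q_r(x)}f(y/\e,M+\nabla^2w_\e)\,dy\to f\hm(M)\,r^n.
$$
The function $u_\e:=u+w_\e$ has the same cracks and creases as $u$. For small $r$, the first inequality in \eqref{local} follows from $(f1)$, $(f2)$ and H\"older's inequality. The second follows from Poincar\'e's inequality, which gives $\int|w_\e|^q\le C(M)r^{n+2q}$.

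\smallskip
\textit{Step 5: Construction near $K_u$.} Let $x\in K_u$ be as in Lemma \ref{blow}, and let $R:=Q_r^\nu(x)$. We may assume that $x$ is a Lebesgue point of the surface density of $E\hm(u,\cdot)$, and that $\int_R|u|^q=o(r^{n-1})$. Let $v:=\ell^\pm$ on $x+\Pi^{\pm\nu}$.

We first join $u$ to $v$, using the coordinate $y$ of the point $x+ry$. Apply Lemma \ref{good} to $z_r^\pm$ in $U^\pm:=Q^\nu\cap\{\pm y\cdot\nu>\eta\}$, where the area of $K_{z_r^\pm}$ tends to zero. Along a sequence $r\to0$ we obtain sets $D_r\subset U:=U^+\cup U^-$ with
$$
|U\setminus D_r|+\HH(U\cap\rb D_r)\to0,\qquad\big\||z_r^\pm|+|\nabla z_r^\pm|\big\|_{L^\infty(D_r\cap U^\pm)}\to0 .
$$
Choose $s=s_r\in(1-\eta,1)$ such that the trace of $U\setminus D_r$ on $\partial Q_s^\nu$ has vanishing area. Let $\varphi\in C_c^\infty(Q^\nu_{1-\eta};[0,1])$ equal $1$ on $Q^\nu_{1-2\eta}$. Define
$$
\tilde u:=v+1_{D_r}(1-\varphi)(u-v)\quad\text{for }y\in Q_s^\nu,\qquad\tilde u:=u\quad\text{otherwise}.
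$$
Then $\tilde u\in X(R)$, $\tilde u=v$ in $R':=Q^\nu_{(1-2\eta)r}(x)$, and $|\tilde u-u|\le|u-v|$. By the definition of $z_r^\pm$ we have $\int_R|\nabla^2\tilde u|^p=o(r^{n-1})$.

In the frame $R\setminus R'$, the set $K_{\tilde u}$ is covered by $K_u$, the three hyperplanes $y\cdot\nu\in\{0,\pm\eta\}$, and the sets $U\cap\rb D_r$ and $\partial Q_s^\nu\setminus D_r$. Its area there is at most $(C\eta+o(1))r^{n-1}$.

We now fix a small $r$ and modify $v$ inside $R'$. Let $R_\e:=Q^\nu_{(1-4\eta)r}(x_\e)$, with $x_\e$ chosen as follows.
\begin{itemize}
\item If $x\in J_u$ or $\alpha=\beta$, take $x_\e:=x$, $m:=m^\alpha$ and $c_\e:=0$. By Theorem \ref{erg}, $m(R_\e/\e)\to\alpha\hm(\nu)$.
\item Otherwise take $m:=m^\beta$. The infimum in \eqref{bhom} can be restricted to any unit cube of centres. By Theorem \ref{formulas}(c) there are thus $x_\e$ with $|x_\e-x|\le\sqrt n\,\e$ and $m(R_\e/\e)\to\beta\hm(\nu)$. Set $c_\e:=(\ell^--\ell^+)(x_\e)$. By Lemma \ref{blow}, $c_\e\to0$ and $\ell^++c_\e=\ell^-$ on $H_{R_\e}$.
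\end{itemize}
Let $G_\e$ be a rescaled almost optimal set for $m(R_\e/\e)$ inside $R_\e$, and let $G_\e=x+\Pi^\nu$ outside. Take $\zeta\in C_c^\infty(R')$ equal to $1$ on $Q^\nu_{(1-3\eta)r}(x)$, and define
$$
u_\e:=\ell^++c_\e\zeta\ \text{ in }R'\cap G_\e,\qquad u_\e:=\ell^-\ \text{ in }R'\setminus G_\e,\qquad u_\e:=\tilde u\ \text{ in }R\setminus R' .
$$
In the second case $u_\e$ has no crack on $H_{R_\e}\cap R_\e$. So in both cases the surface energy in $R_\e$ is at most $r^{n-1}m(R_\e/\e)$. The mismatch on $\partial R_\e$ and the Hessian of $c_\e\zeta$ vanish as $\e\to0$. The rest of $R'$ contributes at most $C\eta r^{n-1}$ to the surface energy, and the volume energy in $R'$ is at most $Cr^n$ in the limit. Finally $\limsup_\e\int_R|u_\e-u|^q=o(r^{n-1})$. This proves \eqref{local}.
\end{proof}

\section{Counterexamples}\label{s:counter}

\noindent Both constructions place the cheap region along surfaces that are curved, but so slightly that a crease can follow them with finite bending energy.

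\begin{proof}[Proof of Theorem \ref{fail}]
Let $B:=\int_A|\nabla^2g|^pdx$ and $s:=\HH(\Sph)$. By Theorem \ref{main} with constant coefficients, the functional
$$
E_*(u):=\int_A|\nabla^2u|^pdx+2\HH(J_u)+\tfrac32\HH(\Sigma_u)
$$
is lower semicontinuous in $L^q(A)$. It is nonnegative and $E_*(g)=B+\frac32s$. Hence we can fix $\Lambda$ so large that
\begin{equation}\label{yos}
\inf_u\big(E_*(u)+\Lambda\|u-g\|_q^q\big)>B+\tfrac54s .
\end{equation}

\textit{Step 1: The medium.} Let $\rho_j\ge4^j$ be radii to be chosen, and let $\mathcal P_j$ be independent Poisson processes in $\R^n$ with intensities $\rho_j^{1/2-n}$. Let $S_j$ be the union of the spheres of radius $\rho_j$ centred at the points of $\mathcal P_j$. Set
$$
\beta:=1+\min\Big\{1,{\rm dist}\Big(\cdot,\bigcup_iS_i\Big)\Big\},\qquad\beta^j:=1+\min\Big\{1,{\rm dist}\Big(\cdot,\bigcup_{i\le j}S_i\Big)\Big\}.
$$
The field $\beta$ is an equivariant function of a marked Poisson process. So it is mixing, and its law is invariant under rigid motions. Each $\beta^j$ defines a local medium. For $r\le\rho_j$, counting centres in an annulus gives
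\begin{equation}\label{hit}
\PP\big(S_j\cap\{|x|\le r\}\ne\emptyset\big)\le C_n\,r\rho_j^{-1/2}.
\end{equation}

We choose $\rho_j$ and scales $\e_j$ inductively, starting from $\e_0:=1$. Given $\e_{j-1}$, set $r:=1+2/\e_{j-1}$ and take $\rho_j\ge\max\{4^j,r\}$ with $C_nr\rho_j^{-1/2}\le2^{-j-1}$. By \eqref{hit} we have $\PP(\beta^j(0)<2)\le\frac12$, so the constant $\EE\beta^j$ is at least $\frac32$.

By Theorem \ref{main} and Jensen's inequality, the homogenised energy of the medium $(|M|^p,2,\beta^j)$ is at least $E_*$. By \eqref{yos}, the corresponding infima $I_\e^j$ converge almost surely to a number larger than $B+\frac54s$. We choose $\e_j\le\e_{j-1}/2$ with
$$
\PP\big(I^j_{\e_j}\le B+\tfrac54s\big)\le2^{-j}.
$$

\textit{Step 2: Expensive scales.} By \eqref{hit} and the choice of the radii $\rho_i$ with $i>j$, we have $\beta=\beta^j$ on $A/\e_j$ with probability at least $1-2^{-j}$. By the Borel--Cantelli lemma, almost surely $I_{\e_j}>B+\frac54s$ for all large $j$.

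\textit{Step 3: Cheap scales.} Let $\e_j':=1/\rho_j$. The process $\e_j'\mathcal P_j$ has intensity $\rho_j^{1/2}$. It misses the ball of radius $\rho_j^{-1/(4n)}$ around the origin with probability $\exp(-c\rho_j^{1/4})$, which is summable. So almost surely there are points $y_j\in\e_j'\mathcal P_j$ with $y_j\to0$.

The function $g_j:=g(\cdot-y_j)$ has no cracks. Its crease is a unit sphere on which $\beta(\cdot/\e_j')=1$. Thus $g_j\to g$ uniformly and $E_{\e_j'}(g_j,A)=B+s$ for large $j$. We conclude that
$$
\liminf_{\e\to0}I_\e\le B+s<B+\tfrac54s\le\limsup_{\e\to0}I_\e .
$$
If a $\Gamma$-limit existed, its value at $g$ would be at most $B+s$. A recovery sequence along $(\e_j)$ would then give $\limsup_jI_{\e_j}\le B+s$, contradicting Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inter}]
\textit{Step 1: Upper bounds.} The constant sequence gives $F(t|x_n|)\le2$. Now let $\zeta\in C_c^\infty((-2,2);[0,1])$ equal $1$ on $[-1,1]$, and set
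$$
u_k(x):=t\,\big|x_n-h_k^\gamma\sin(x_1/h_k)\,\zeta(x_n/h_k)\big| .
$$
This function is continuous and converges uniformly to $t|x_n|$. Its crease is the graph $x_n=h_k^\gamma\sin(x_1/h_k)$, on which $\beta_k=1$ and whose area tends to $1$. Its Hessian is bounded by $Cth_k^{\gamma-2}$ and is supported in a layer of thickness $4h_k$. Since $(\gamma-2)p+1=0$, we get $F(t|x_n|)\le1+Ct^p$.

\textit{Step 2: Lower bound.} Suppose that $F(t_k|x_n|)<2-\eta$ for some $t_k\to\infty$ and $\eta>0$. By Proposition \ref{comp} and a diagonal argument, after relabelling there are $v_k$ with $F_k(t_kv_k)\le2-\eta$ and $\nabla v_k\to\pm e_n$ in measure on the two half cubes. We apply Proposition \ref{fold} with
$$
(a_k,b_k)=(2,\beta_k),\qquad\Lambda_k=t_k^p,\qquad\sigma_k=t_k^{-1/2}h_k^{\gamma-1},\qquad z=2e_n,\qquad V=\{e\cdot e_n\ge\tfrac12\}.
$$
Condition \eqref{scales} holds. Once $(H)$ is verified we obtain $\liminf_kF_k(t_kv_k)\ge2$, which is a contradiction.

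To verify $(H)$, let $N_k\subset(-1,1)^{n-1}$ be the vertical projection of the part of $Z_k\cap Q_2$ where the rescaled $\beta_k$ is less than $2$. There are numbers $d_k$ and affine functions $\ell_k$ such that
$$
|\sin(y_1+d_k)-\ell_k(y')|\le h_k^{2-\gamma}+2t_k^{-1/2}\qquad\text{for }y'\in N_k .
$$
It follows that $\HH(N_k)\to0$. Otherwise a subsequence of $(\ell_k)$ would be bounded, and in the limit a sine function would agree with an affine function on a set of positive measure.

Along a subsequence, almost every $y'$ lies in only finitely many $N_k$, and the vertical slices of $D_k$ over $y'$ converge in $L^1$. Above the complement of $N_k$ the weight in $\lambda_{D_k}^{Z_k}$ equals $2$. Slicing, Fatou's lemma and lower semicontinuity in one dimension give, for $0\le\varphi\in C_c(Q_2)$,
$$
\liminf_k\int\varphi\,d\lambda_{D_k}^{Z_k}\ge2\int_{\rb D}\varphi\,|e_n\cdot\nu_D|\,d\HH .
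$$
This is $(H)$.
\end{proof}

\end{document}
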